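\documentclass{article}
\usepackage[a4paper,left=0.8in,right=0.8in,top=1in,bottom=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Scattering problem for Vlasov-type equations on the torus\\ with rough and large asymptotic states}
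\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the final data problem on $\bt^d$, $d\ge2$, for the Vlasov--Poisson system, its screened version, and the model with massless electrons. We prove that every continuous asymptotic state with mild decay in velocity is attained, in $L^p$ for all $p<\infty$, by a global solution whose electric field tends to zero. The only further assumptions concern the spatial average of the state: it is smooth, and its dispersion function has no zero of infinite order. No smallness, no modulus of continuity and no stability condition is required, and discontinuities are allowed. The decay that we obtain for the field is optimal in an integral sense. The results of Benedetto, Caglioti, Gagnebin, Iacobelli and Rossi, and of Ionescu, Pausader, Wang and Widmayer, required small Gevrey perturbations of a Penrose-stable equilibrium.
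\end{abstract}

\section{Introduction}

A collisionless plasma with one moving species in a periodic box is described by the Vlasov-type system
\begin{equation}\label{VP}
\begin{cases}
\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v f=0,\\
E=-\nabla U,\qquad -\Delta U+\beta U+h(U)=\rho-1,\qquad \rho=\int_{\br^d}f\,dv,
\end{cases}
\end{equation}
where $x\in\bt^d=\br^d/(2\pi\bz)^d$ and $v\in\br^d$. Throughout, $\beta\ge0$, $h$ is smooth with $h(0)=h'(0)=0$, and $h=0$ if $\beta=0$. This framework is taken from \cite{BCGIR}. It contains the Vlasov--Poisson system (VP), with $\beta=0$; the screened system, with $\beta=1$ and $h=0$; and the system with massless electrons (VPME), with $\beta=1$ and $h(U)=e^U-1-U$.

\medskip

For the equation linearized at a stable homogeneous equilibrium, the decay of $E$ goes back to L.~Landau \cite{Landau} and O.~Penrose \cite{Penrose}. C.~Mouhot and C.~Villani \cite{MV} proved it for the nonlinear Cauchy problem. It is now known for small perturbations of class Gevrey-$\frac1\gamma$ with $\gamma>\frac13$ \cite{BMM,GNR,GI}, and for (VP) with $\gamma=\frac13$ \cite{IPWW}. This exponent is dictated by chains of plasma echoes; see the works of J.~Bedrossian \cite{Bed}, C.~Zillinger \cite{Zil1} and Y.~Luo \cite{Luo}. Particular damped solutions of lower regularity were constructed in \cite{GNR2,Zil2}.

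In the final data problem one prescribes $f_\infty$ and looks for a solution such that
\begin{equation}\label{scatt}
\lim_{t\to+\infty}\|f(t,x+vt,v)-f_\infty(x,v)\|_{L^p(\bt^d\times\br^d)}=0 .
\end{equation}
E.~Caglioti and C.~Maffei \cite{CM} solved it in dimension one for a class of states analytic in $v$; see also H.~J.~Hwang and J.~J.~L.~Vel\'azquez \cite{HV} and, for (VPME), A.~Gagnebin \cite{Gag}. The two results closest to ours hold in every dimension. D.~Benedetto, E.~Caglioti, A.~Gagnebin, M.~Iacobelli and S.~Rossi \cite{BCGIR} solved the problem for \eqref{VP}, with $p=\infty$, when $f_\infty$ is a small Gevrey-$\frac1\gamma$ perturbation, $\gamma>\frac13$, of an analytic Penrose-stable equilibrium. A.~D.~Ionescu, B.~Pausader, X.~Wang and K.~Widmayer \cite{IPWW} reached $\gamma=\frac13$ for (VP), with Gevrey equilibria. In these works the solution is a perturbation of the free evolution of $f_\infty$, whose field must decay fast enough to compensate for the echoes.

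\medskip

Our aim is to show that, for $d\ge2$, the existence of a solution scattering to $f_\infty$ requires neither regularity of the inhomogeneous part of $f_\infty$, nor smallness, nor stability.

\subsection{Notation}

Tori carry their normalized measure, $\bz^d_*=\bz^d\setminus\{0\}$, and $\jp t=(1+|t|^2)^{1/2}$. We write
\[
F_k(v)=\int_{\bt^d}F(x,v)e^{-ik\cdot x}dx,\qquad \widehat\mu(\xi)=\int_{\br^d}\mu(v)e^{-i\xi\cdot v}dv .
\]
The \emph{frequencies} of $F$ are the $k\in\bz^d_*$ with $F_k\not\equiv0$. The \emph{profile} of $f$ is $g(t,y,v)=f(t,y+tv,v)$, and $(\cdot,\cdot)$ is the scalar product of $L^2(\bt^d\times\br^d)$. We fix $M>\frac d2$ and set
\[
\|F\|_M=\|\jp v^MF\|_{L^2},\qquad F^*(v)=\sup\{|F(y,v')|:\ y\in\bt^d,\ |v'-v|\le1\}.
\]
Note that $\|F\|_{L^1}\le C\|F\|_M$. Given $\mu(v)$, the \emph{dispersion function} is defined, for $k\in\bz^d_*$ and $\Re\tau\ge0$, by
\begin{equation}\label{disp}
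D_k(\tau)=1+\int_0^\infty\kappa_k(s)e^{-\tau s}ds,\qquad \kappa_k(s)=\frac{|k|^2}{\beta+|k|^2}\,s\,\widehat\mu(-ks).
\end{equation}
The positive constants $C$ and $c$ may vary between occurrences.

\subsection{Main result}

We make the following assumptions on the real asymptotic state $f_\infty$ and on its average $\mu(v):=\int_{\bt^d}f_\infty(x,v)\,dx$.
\begin{itemize}
\item[(H1)] $\|f_\infty^*\|_M<\infty$, and there is an open set of full measure in $\br^d$ on which all the coefficients $(f_\infty)_k$ are continuous.
\item[(H2)] $\int\mu\,dv=1$, and $\|\partial^\alpha\mu\|_M<\infty$ for every multi-index $\alpha$.
\item[(H3)] For every $k\in\bz^d_*$, the smooth function $\br\ni r\mapsto D_k(ir)$ has no zero of infinite order.
\end{itemize}
Let $\omega:[0,\infty)\to[1,\infty)$ be any nondecreasing unbounded function, and set
\[
\cN[U]=\sup_{t\ge0}\frac{\jp t}{\omega(t)}\|U(t)\|_{W^{1,\infty}}+\int_0^\infty\frac{\jp t}{\omega(t)}\|U(t)\|_{W^{1,\infty}}\,dt .
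\]

\begin{thm}\label{main}
Let $d\ge2$, let $f_\infty$ satisfy (H1)--(H3), and let $\varepsilon>0$. Then \eqref{VP} has a bounded weak solution $f\in C([0,\infty);L^1)$, with bounded density, such that \eqref{scatt} holds for every $1\le p<\infty$ and
\[
\cN[U]\le\varepsilon .
\]
If $f_\infty\ge0$, then $f\ge0$. Unless $f_\infty=\mu$ almost everywhere, there are infinitely many such solutions.
\end{thm}

The weight $\jp t$ is the exact threshold for the integrability of the field.

\begin{prop}\label{sharp}
Let $\mu$ satisfy (H2). There is a continuous, compactly supported $g_\infty$, with zero average in $x$ and arbitrarily small in $L^\infty$, with the following property. No weak solution $f\in C([0,\infty);L^1)$ of \eqref{VP} with bounded potential satisfies both \eqref{scatt}, for $p=1$ and $f_\infty=\mu+g_\infty$, and
$\int_0^\infty\jp t\,\omega(t)\|E(t)\|_{L^\infty}dt<\infty$.
\end{prop}

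\noindent\textbf{Remarks and method.}

\begin{rem}
Assumption (H3) holds if $\mu$ is Penrose stable, since $D_k$ then has no zeros. It also holds whenever $\widehat\mu$ decays exponentially, since $D_k$ is then holomorphic across the imaginary axis. Hence, for $d\ge2$, Theorem \ref{main} applies to all the asymptotic states of \cite{BCGIR}. It also applies to $\mu+g_\infty$, where $\mu$ is an analytic equilibrium as in \cite{BCGIR}, stable or not, and $g_\infty$ is any continuous function with zero average in $x$ and $|g_\infty|\le C\jp v^{-d-1}$. The function $g_\infty$ may be large and nowhere differentiable.
\end{rem}

\begin{rem}
Our conclusion is weaker than that of \cite{BCGIR,IPWW} in three respects. Two of them are unavoidable: stretched exponential decay fails by Proposition \ref{sharp}, and uniqueness fails in our class of solutions, even for Gevrey states. The third is that we do not reach $p=\infty$. We do not know whether the convergence can be made uniform for continuous $f_\infty$, nor whether the theorem holds for $d=1$.
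\end{rem}

We construct a sequence of exact, rapidly damped solutions, starting from $\mu$, whose asymptotic states are Gevrey and converge to $f_\infty$. Each is obtained from the previous one by adding a pulse at a very late time $T$. A wave of size $1/T$ and phase $\ell\cdot(y+Tv)$ creates a field of size $1/T$ near time $T$. This field changes the velocities by $O(1/T)$, and hence the coordinate $y=x-tv$ by an amount of order one. If no frequency of the state is parallel to $\ell$, which can be arranged when $d\ge2$, the pulse produces no echo with the rest of the state. We show that such pulses suffice to build $f_\infty$, and to absorb the waves left by the earlier pulses.

The scheme is in the spirit of convex integration \cite{DS}. Superpositions of infinitely many echo waves appear, for other purposes, in \cite{GNR2,Luo}. We also use comparison of solutions in a weak norm, as in \cite{Rob,Loe}, velocity averaging \cite{GLPS,DL1}, and approximate solutions of high order, as in \cite{Gre}.

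In Section \ref{sec2} we correct approximate solutions into exact ones, with constants that do not depend on the regularity of the asymptotic state. In Section \ref{sec3} we construct a pulse and add it to a given solution. In Section \ref{sec4} we choose the sequence of pulses and prove Theorem \ref{main} and Proposition \ref{sharp}.

\section{A priori estimates near an approximate solution}\label{sec2}

In the proof of Theorem \ref{main} we may assume that $\omega(t)\le\jp t$ and that $\varepsilon$ is small. Then $\cN[U]\le\varepsilon$ implies $\|U\|_{L^\infty}\le\varepsilon$ and $\int\|E\|_{L^\infty}dt\le1$. We may therefore cut off $h$, so that $h\in C_c^\infty$ and $|h'|\le\beta/2$. When $\beta=0$, potentials have mean zero and densities have mean one.

For bounded $\rho$, the elliptic equation in \eqref{VP} has a unique solution $\cU(\rho)$, by contraction if $\beta>0$. For $1\le q\le\infty$,
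\begin{equation}\label{ell}
\|\cU(\rho)-\cU(\rho')\|_{H^1}\le C\|\rho-\rho'\|_{H^{-1}},\qquad
\|(\beta-\Delta)(\cU(\rho)-\cU(\rho'))\|_{L^q}\le2\|\rho-\rho'\|_{L^q}.
\end{equation}
We also use the interpolation inequality
\begin{equation}\label{interp}
\|V\|_{W^{1,\infty}}\le C\|V\|_{H^1}^{\frac2{d+2}}\|(\beta-\Delta)V\|_{L^\infty}^{\frac d{d+2}} .
\end{equation}

We call a potential $U(t,x)$ \emph{admissible} if $(\beta-\Delta)U$ is bounded and $\int_0^\infty\jp t^2\|\nabla U\|_{L^\infty}dt<\infty$. Its field is log-Lipschitz, so the system
\begin{equation}\label{char}
\dot y=-tE(t,y+tv),\qquad \dot v=E(t,y+tv)
\end{equation}
has a measure-preserving flow $\Phi_{t,s}$ from time $t$ to time $s$. As $s\to\infty$, it converges uniformly to a measure-preserving map $\Phi_t$. For continuous $F$, we denote by $f[U,F]$ the solution of the linear Vlasov equation with profile $F\circ\Phi_t$. If $\int\|E\|_{L^\infty}dt\le A$, velocities change by at most $A$, and so
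\begin{equation}\label{major}
|f[U,F](t,x,v)|\le\fm(v)\quad\text{for some }\fm\text{ with }\|\fm\|_M\le C_A\|F^*\|_M .
\end{equation}

Fix $\mu$ satisfying (H2) and (H3), and $A\ge1$. Let $F$ be continuous with $\int F=1$, let $U^a$ be admissible, and set $f^a=f[U^a,F]$. We assume
\begin{gather}
\|F^*\|_M+\sup_{t\ge0}\jp t\|U^a(t)\|_{W^{2,\infty}}+\int_0^\infty\jp t\|U^a(t)\|_{W^{2,\infty}}dt\le A,\label{A1}\\
|(f^a(t)-\mu,\psi)|\le A\jp t^{-1}\|\psi\|_{W^{1,\infty}}\qquad\text{for all }\psi\in W^{1,\infty}(\bt^d\times\br^d),\ t\ge0.\label{A2}
\end{gather}
The \emph{defect} of this approximate solution is $\cD=(\beta-\Delta)U^a+h(U^a)-\rho^a+1$.

\begin{prop}\label{correct}
There is $\gamma\in(0,1)$, depending only on $d$, $\beta$ and $\mu$, with the following property. For all $A\ge1$ and $\lambda>0$ there are $C,\eta_0>0$ such that, if \eqref{A1} and \eqref{A2} hold and
\[
\|\cD(t)\|_{H^{-1}}\le\eta e^{-2\lambda t^\gamma}\quad\text{for all }t\ge0,\qquad \eta\le\eta_0,
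\]
then there is an admissible $V$ such that $U^a+V$ and $f[U^a+V,F]$ solve \eqref{VP}, and
\[
\|V(t)\|_{W^{1,\infty}}\le C\big(\eta e^{-\lambda t^\gamma/2}\big)^{\frac2{d+2}}.
\]
\end{prop}

In the rest of this section $w(t)=e^{\lambda t^\gamma}$ and $I_n=[n,n+1]$. Distinguishing $m\le2n$ from $m>2n$, we have, for $p\ge0$ and $n\ge1$,
\begin{equation}\label{sum}
\sum_{m\ge n}\frac{\jp{m-n}^p}{w(m)}\le C\,\frac{n^{(p+1)(1-\gamma)}}{w(n)} .
\end{equation}

\subsection{A right inverse for the linear term}

Define $\Lambda$ by $(\Lambda V)_0=0$ and
\[
(\Lambda V)_k(t)=\Lambda_kV_k(t)=\int_0^\infty\kappa_k(s)V_k(t+s)\,ds,\qquad k\ne0 .
\]
A Fourier transform in $x$ shows that the solution of $(\partial_t+v\cdot\nabla_x)f=\nabla V\cdot\nabla\mu$ that vanishes at $t=\infty$ has density $-(\beta-\Delta)\Lambda V$. By (H2), $|\kappa_k(s)|\le C_Ns\jp{ks}^{-N}$ for every $N$. We fix $k_0$ such that
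\begin{equation}\label{k0}
\kappa^*(s):=\sup_{|k|\ge k_0}|\kappa_k(s)|\qquad\text{satisfies}\qquad\int_0^\infty\kappa^*(s)\,ds\le\frac18 .
\end{equation}
All the moments of $\kappa^*$ are finite. For an integer $n_0\ge1$ and $p\ge0$, let
$\|S\|_{(p)}=\sup_{n\ge n_0}n^pw(n)\|S\|_{L^2(I_n)}$.

\begin{lem}\label{inverse}
There is an integer $\nu$, independent of $\gamma$, $\lambda$ and $n_0$, such that for $0<|k|<k_0$ the operator $I+\Lambda_k$ has a linear right inverse $R_k$ on $[n_0,\infty)$ with
\[
\|R_kS\|_{(0)}\le C\|S\|_{(\nu(1-\gamma))}.
\]
The constant $C$ does not depend on $n_0$.
\end{lem}

\begin{proof}
The function $D_k$ is holomorphic in $\Re\tau>0$, smooth up to the boundary, and tends to $1$ at infinity. By (H3) and Taylor's formula, its boundary zeros are isolated in the closed half-plane. Thus it has finitely many zeros $\tau_j$ there, counted with multiplicity. Let $\nu$ bound their number for $0<|k|<k_0$.

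If $D_k(\tau_1)=0$, then $D_k(\tau)/(\tau-\tau_1)$ is the Laplace transform of the rapidly decaying function $-\int_s^\infty\kappa_k(s')e^{-\tau_1(s'-s)}ds'$. Hence $D_k(\tau)\frac{\tau+1}{\tau-\tau_1}$ is again $1$ plus the transform of a rapidly decaying kernel. Iterating, we get
\[
D_k(\tau)=D^0(\tau)\prod_j\frac{\tau-\tau_j}{\tau+1},
\]
where $D^0$ has the same form and no zeros in $\Re\tau\ge0$. By the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}, $1/D^0-1$ is the transform of a function in $L^1(\br_+)$. The corresponding operator is bounded for every $\|\cdot\|_{(p)}$, because the weights increase.

The $j$-th factor corresponds to $T_jV=V-(1+\tau_j)\int_0^\infty e^{-s}V(\cdot+s)\,ds$. Given $S$, put
\[
Y(t)=\int_t^\infty e^{\tau_j(s-t)}S(s)\,ds\quad\text{if }\Re\tau_j=0,\qquad
Y(t)=-\int_{n_0}^te^{\tau_j(s-t)}S(s)\,ds\quad\text{if }\Re\tau_j>0 .
\]
Then $V:=S+(1+\tau_j)Y$ equals $Y-Y'$, so that $T_jV=S$. In the first case, \eqref{sum} gives $\|V\|_{(p)}\le C\|S\|_{(p+1-\gamma)}$. In the second, $w(t)\le w(s)w(t-s)$ gives $\|V\|_{(p)}\le C\|S\|_{(p)}$. We obtain $R_k$ by composing these right inverses.
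\end{proof}

\subsection{Estimates on the density}

Let $V$ be admissible, and write $f=f[U^a+V,F]$, $E^a=-\nabla U^a$ and $\tilde E=-\nabla V$. Let $\Xi_{s,t}$ be the flow of $\dot x=v$, $\dot v=E^a$ from time $s$ to time $t$.

\begin{lem}\label{Zlem}
Assume \eqref{A1} and $\int\|\tilde E\|_{L^\infty}dt\le A$. Then $f-f^a=-\dv_xZ_1-\dv_vZ_2$, where $Z=(Z_1,Z_2)$ satisfies
\begin{equation}\label{Zeq}
\dot Z_1=Z_2,\qquad\dot Z_2=(\nabla E^a)Z_1+f\tilde E
\end{equation}
along the flow $\Xi$, and
\begin{equation}\label{Zest}
\|\rho(t)-\rho^a(t)\|_{H^{-1}}+\|Z(t)\|_M\le C_A\int_t^\infty\jp{s-t}\|\tilde E(s)\|_{L^2}\,ds .
\end{equation}
\end{lem}

\begin{proof}
For a test function $\psi$ we have $\frac d{ds}\int f(s)\,\psi\circ\Xi_{s,t}=\int f\tilde E\cdot\nabla_v(\psi\circ\Xi_{s,t})$, while $\int f^a(s)\,\psi\circ\Xi_{s,t}$ is constant. Also $\|f(s)-f^a(s)\|_{L^1}\to0$. Integrating over $[t,\infty)$ gives $\int(f-f^a)(t)\psi=\int Z(t)\cdot\nabla\psi$, where
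\[
Z(t)=-\int_t^\infty\big[\nabla\Xi_{s,t}\,(0,f\tilde E)(s)\big]\circ\Xi_{t,s}\,ds .
\]
This is Duhamel's formula for \eqref{Zeq}. Since $\int\jp s\|\nabla E^a\|_{L^\infty}ds\le CA$, Gronwall's lemma applied to the linearized characteristics gives $|\nabla_v\Xi_{s,t}|\le C_A\jp{s-t}$ for $t\le s$. The flow preserves measure and changes $\jp v$ by a bounded factor, so \eqref{major} gives the bound on $Z$. Finally, $\rho-\rho^a=-\dv_x\int Z_1\,dv$.
\end{proof}

Let $\Pi_K$ be the projection onto the spatial frequencies $|k|>K$. The next lemma is a weighted form of the averaging lemma of \cite{DL1}.

\begin{lem}\label{aver}
If $(\partial_t+v\cdot\nabla_x)\phi=G_0+\dv_vG_1$ on $\br\times\bt^d\times\br^d$, then for $K\ge1$
\[
\Big\|\Pi_K\int\phi\,dv\Big\|_{L^2_{t,x}}\le CK^{-1/5}\big\|\jp v^M(\phi,G_0,G_1)\big\|_{L^2_{t,x,v}} .
\]
\end{lem}

\begin{proof}
Take the Fourier transform in $(t,x)$, with variables $(r,k)$. Let $\chi(v)$ be a smooth cutoff to the slab $|r+k\cdot v|\lesssim|k|^{3/5}$, and let $\zeta=(1-\chi)/(i(r+k\cdot v))$. Then
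\[
\int\widehat\phi\,dv=\int\big(\chi\widehat\phi+\zeta\widehat G_0-\nabla_v\zeta\cdot\widehat G_1\big)dv .
\]
The slab has width $O(|k|^{-2/5})$, so $\|\jp v^{-M}\chi\|_{L^2}\le C|k|^{-1/5}$. Moreover $|\zeta|+|\nabla_v\zeta|\le C|k|^{-1/5}$. We conclude by the Cauchy--Schwarz inequality and Plancherel's theorem.
\end{proof}

We now show that, at large times, the response of the density is close to that of $\mu$.

\begin{prop}\label{key}
Assume \eqref{A1}, \eqref{A2}, $|\tilde E|\le B$ and $\int\jp t^2\|\tilde E\|_{L^\infty}dt\le1$. Set $\delta_d=\frac1{25(d+2)^2}$. Then, for $n\ge1$,
\[
\|\rho-\rho^a+(\beta-\Delta)\Lambda V\|_{L^2(I_n;H^{-1})}\le C_{A,B}\,n^{-\delta_d}S_n,\qquad S_n:=\sum_{m\ge n}\jp{m-n}^3\|\tilde E\|_{L^2(I_m\times\bt^d)} .
\]
\end{prop}

\begin{proof}
Let $Z^0_1(t,x,v)=\mu(v)\int_t^\infty(s-t)\tilde E(s,x+(s-t)v)\,ds$, which corresponds to \eqref{Zeq} with $(E^a,f)$ replaced by $(0,\mu)$. Since $\dv_x\int Z_1^0\,dv=(\beta-\Delta)\Lambda V$, it suffices to bound $\int(Z_1-Z^0_1)\,dv$ in $L^2(I_n\times\bt^d)$.

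\textbf{High frequencies.} Replace the source $f\tilde E$ in \eqref{Zeq} by zero for times less than $n$. This does not change $Z$ on $I_n$, and now $\|Z(t)\|_M\le CS_n$ for $t\ge n-1$. We have $(\partial_t+v\cdot\nabla_x)Z_1=Z_2-\dv_v(Z_1\otimes E^a)$. After a cutoff in time, Lemma \ref{aver} gives
\[
\Big\|\Pi_K\int Z_1\,dv\Big\|_{L^2(I_n\times\bt^d)}\le CK^{-1/5}S_n .
\]
The same bound holds for $Z_1^0$.

\textbf{Low frequencies.} Fix $t\in I_n$ and $|k|\le K$. If $X_{s,t}$ is the position component of $\Xi_{s,t}$, then \eqref{Zeq} gives
\[
\iint Z_1(t)e^{-ik\cdot x}dx\,dv=\int_t^\infty(s-t)\iint\big[(\nabla E^a)Z_1+f\tilde E\big](s)\,e^{-ik\cdot X_{s,t}}\,dx\,dv\,ds .
\]
By \eqref{A1}, $|\nabla E^a(s)|\le C/n$ and $|X_{s,t}-x+(s-t)v|\le C(s-t)/n$. Using \eqref{Zest}, we find that the $k$-th Fourier coefficient of $\int(Z_1-Z_1^0)(t)\,dv$ equals
\begin{equation}\label{low}
\int_t^\infty(s-t)\int\tilde E(s,x)\,r(s,x)\,dx\,ds+O\Big(\frac{KS_n}n\Big),
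\end{equation}
where
\[
r=\int(f-\mu)\,e_k\,dv,\qquad e_k(s,x,v)=e^{-ik\cdot(x-(s-t)v)} .
\]
With $E=E^a+\tilde E$, which is bounded,
\[
(\partial_s+v\cdot\nabla_x)\big((f-\mu)e_k\big)=-\dv_v(Efe_k)+i(s-t)(k\cdot E)fe_k .
\]
We apply Lemma \ref{aver} to the frequencies of $r$ larger than $K'=n^{1/(d+2)}$. For the other frequencies we use that, by Lemma \ref{Zlem}, $f$ also satisfies \eqref{A2}, with a larger constant. For $m\ge n$ we obtain
\[
\|r\|_{L^2(I_m\times\bt^d)}\le CK\jp{m-n}\big(K'^{-1/5}+K'^{1+d/2}n^{-1}\big)\le CK\jp{m-n}\,n^{-\frac1{5(d+2)}} .
\]
Thus \eqref{low} is $O(Kn^{-\frac1{5(d+2)}}S_n)$. Summing over $|k|\le K$ and adding the high frequencies, the total is at most
\[
C\big(K^{-1/5}+K^{1+d/2}n^{-\frac1{5(d+2)}}\big)S_n .
\]
We take $K=n^{5\delta_d}$.
\end{proof}

\subsection{Correction of the approximate solution}

\begin{proof}[Proof of Proposition \ref{correct}]
Choose $\gamma$ so that $(\nu+4)(1-\gamma)\le\delta_d/2$. Let $\cK$ be the set of real potentials $V$ such that $|(\beta-\Delta)V|\le B$ and
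\[
\|V\|_{L^2(I_n;H^1)}\le\frac{C_0\eta}{w(n)}\quad(n\ge n_0),\qquad \|V(t)\|_{H^1}\le C_1\eta\,e^{C_1(n_0-t)}\quad(t<n_0).
\]
The constants are chosen in the order $B$, then $C_0$ and $n_0$, then $C_1$, then $\eta_0$. The set $\cK$ is convex, and it is compact and metrizable in the weak topology of $L^2(\br_+;H^1)$. By \eqref{interp}, its elements satisfy $\int\jp t^2\|\nabla V\|_{L^\infty}dt\le1$ if $\eta_0$ is small.

For $V\in\cK$, let $\rho$ be the density of $f[U^a+V,F]$, and set $W=\cU(\rho)-U^a$. We need $V=W$. Define $V'$ by
\[
V'_k=R_k(W_k+\Lambda_kV_k)\quad\text{if }t\ge n_0\text{ and }0<|k|<k_0,\qquad V'_k=W_k\quad\text{otherwise},
\]
where $R_{-k}$ is taken to be the conjugate of $R_k$, so that $V'$ is real. In the first case,
\begin{equation}\label{VW}
V'_k-W_k=\Lambda_k(V_k-V_k').
\end{equation}
Hence a fixed point of $V\mapsto V'$ satisfies $V=W$.

\textbf{Invariance of $\cK$.} By \eqref{ell} and \eqref{major}, we can choose $B=B(A)$ such that $|(\beta-\Delta)W|\le B/2$. Since $U^a=\cU(\rho^a+\cD)$, \eqref{ell} and \eqref{Zest} give
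\begin{equation}\label{West}
\|W(t)\|_{H^1}\le C\int_t^\infty\jp{s-t}\|V(s)\|_{H^1}ds+C\eta\,w(t)^{-2}.
\end{equation}
For $t<n_0$, the right-hand side is at most $C_1\big(\eta+\int_t^{n_0}\|V\|_{H^1}ds\big)$ for a suitable $C_1=C_1(n_0,C_0)$. This is at most $C_1\eta e^{C_1(n_0-t)}$, as required.

By \eqref{West} and \eqref{sum}, $\|W(t)\|_{H^1}\le C\eta\,w(t)^{-1/2}$ for all $t$, with $C$ depending on $n_0$, $C_0$ and $C_1$. So \eqref{interp} shows that $W$ satisfies the bound claimed for $V$ in the proposition. In particular $|W|\le\jp t^{-1}$ if $\eta_0$ is small, whence $|h(U^a+W)-h(U^a)|\le C\jp t^{-1}|W|$. Now
\[
(\beta-\Delta)(W+\Lambda V)=\big[\rho-\rho^a+(\beta-\Delta)\Lambda V\big]-\cD-\big[h(U^a+W)-h(U^a)\big].
\]
Proposition \ref{key}, \eqref{West} and \eqref{sum} yield, for $n\ge n_0$,
\[
\|W+\Lambda V\|_{L^2(I_n;H^1)}\le C\big(C_0n^{4(1-\gamma)-\delta_d}+w(n)^{-1}\big)\frac\eta{w(n)},
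\]
with $C$ independent of $C_0$, $n_0$ and $C_1$. We use Lemma \ref{inverse} for $0<|k|<k_0$, and \eqref{k0} for $|k|\ge k_0$, to get
\[
\|V'\|_{L^2(I_n;H^1)}\le\Big(CC_0n_0^{-\delta_d/2}+C+\frac{C_0}4\Big)\frac\eta{w(n)}\le\frac{C_0\eta}{w(n)}
\]
if $C_0$ and $n_0$ are large. By \eqref{VW}, $V'-W$ has finitely many frequencies and is $O(\eta)$ pointwise. Hence $|(\beta-\Delta)V'|\le B$, and $V'\in\cK$.

\textbf{Continuity.} Let $V^j\rightharpoonup V$ in $\cK$. The fields are uniformly bounded and uniformly log-Lipschitz, with uniformly small tails in time. By the Arzel\`a--Ascoli theorem and uniqueness for \eqref{char}, the maps $\Phi^j_t$ converge pointwise to $\Phi_t$. Dominated convergence gives $W^j\to W$ in $L^2(\br_+;H^1)$. The operators $\Lambda_k$ and $R_k$ are built from kernels that are integrable or bounded, and act here on functions with uniformly small tails. They therefore preserve weak convergence. The Schauder--Tychonoff theorem provides a fixed point.
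\end{proof}

\section{Changing the asymptotic state by a pulse}\label{sec3}

From now on $\gamma$ is fixed by Proposition \ref{correct}, and \emph{Gevrey} means $|\partial^\alpha\phi|\le C^{|\alpha|+1}(\alpha!)^{1/\gamma}$ for some $C$, locally uniformly. This class contains cutoff functions and is stable under products and under composition with analytic functions. The Fourier transform of a compactly supported Gevrey function, in all or some of its variables, is $O(e^{-c|\xi|^\gamma})$.

Let $\cO\subset\br^d$ be open and bounded. We denote by $\cC(\cO)$ the set of real functions
\[
F(y,v)=\mu(v)+\sum_{k\ne0}F_k(v)e^{ik\cdot y},
\]
where the sum is finite and $F_k\in C_c(\cO)$. The subset with Gevrey coefficients is $\cG(\cO)$. We use the distance
\[
[F-F']=\sum_k\|F_k-F_k'\|_{L^\infty}^{1/3},\qquad\text{for which}\qquad\|F-F'\|_M\le C_\cO[F-F']^3 .
\]
A \emph{regular solution} with state $F\in\cG(\cO)$ is a solution of \eqref{VP} with $f=f[U,F]$ and $\|U(t)\|_{W^{2,\infty}}\le Ce^{-ct^\gamma}$ for some $C,c>0$.

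\begin{defn}\label{move}
A \emph{move} from $F\in\cG(\cO)$ consists of a vector $\ell\in\bz^d_*$ with $|\ell|\ge k_0$, a real Gevrey function $a$ with compact support in $\{\ell\cdot v:v\in\cO\}$, a real function $b\in C^\infty(\bt)$ of mean zero, and a real finite sum
\[
H(y,\theta,v)=\sum_{n,j}H_{n,j}(v)e^{in\cdot y+ij\theta},\qquad n\in\bz^d\setminus\br\ell,\quad j\in\bz,
\]
with Gevrey coefficients compactly supported in $\cO$, such that
\begin{equation}\label{match}
F(y,v)=\mu(v)+\int_\bt H\big(y+\ell\,a(\ell\cdot v)b(\theta),\theta,v\big)\,d\theta .
\end{equation}
Its \emph{size} is $\varsigma=|\ell|^{1/2}\|a\|_{L^2}\|b\|_{L^2}\le C_\cO|\ell|\,\|a\|_{L^\infty}\|b\|_{L^2}$. Its \emph{outcome} at time $T$ is
\begin{equation}\label{outcome}
F_T(y,v)=\mu(v)+H(y,\theta,v)+T^{-1}\sigma_T(\theta,v),\qquad\theta=\ell\cdot(y+Tv),
\end{equation}
where the last term, called the \emph{seed}, is defined below.
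\end{defn}

We shall see that $F_T\in\cG(\cO)$, that the frequencies of the seed are multiples of $\ell$, and that $[T^{-1}\sigma_T]\le CT^{-1/3}$. In this section constants may depend on the move and on the given solution, but not on $T$.

\begin{prop}\label{glue}
Let $(f,U)$ be a regular solution with state $F$ and profile $g$, and consider a move from $F$ of size $\varsigma$. For every large $T$ there is a regular solution $(f_T,U_T)$ with state $F_T$, profile $g_T$ and flow $\Phi^T$, such that, as $T\to\infty$:
\begin{itemize}
\item[(i)] $\cN[U_T-U]\to0$;
\item[(ii)] $\sup_{t\le T/2}|(g_T(t)-g(t),\psi)|\to0$ for every $\psi\in L^2$;
\item[(iii)] $\sup_{t\ge T/2}\int_{\bt^d\times\{|v|\le R\}}|\Phi^T_t-\mathrm{id}|^2\le(2R)^{d-1}\varsigma^2+o(1)$ for every $R>0$.
\end{itemize}
\end{prop}

\subsection{The seed}

Write $z=\ell\cdot x$ and $u=\ell\cdot v$. For a function $\phi(v)$, let $\bar\phi(u)$ be the density of the image of $\phi\,dv$ under $v\mapsto\ell\cdot v$. If $b_j$ are the Fourier coefficients of $b$, set
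\[
c_j(u)=-\frac i{2\pi}\operatorname{sgn}(j)\,b_j\,a(u),\qquad U_1(s,z)=\sum_{j\ne0}\int_\br c_j(u)e^{ij(z-su)}du .
\]
Then $U_1$ is a real Schwartz function on $\br\times\bt$, and Fourier inversion gives
\begin{equation}\label{kick}
\int_\br\partial_zU_1(s,z+su)\,ds=a(u)b(z).
\end{equation}
Choose $0\le\phi\in C_c^\infty(\cO)$ with $\bar\phi>0$ on $\supp a$, and define the smooth real function
\[
\sigma(z,v)=\frac{\phi(v)}{\bar\phi(\ell\cdot v)}\sum_{j\ne0}(\beta+j^2|\ell|^2)\,D_{j\ell}(ij\,\ell\cdot v)\,c_j(\ell\cdot v)\,e^{ijz}.
\]
By \eqref{disp}, the density of $\sigma(\ell\cdot(x-sv),v)$ is $(\beta-\Delta)(I+\Lambda)U_1$. Thus $U_1$ is the potential of the linearized problem with asymptotic state $\sigma$.

To obtain a Gevrey function, truncate the Fourier transform of $\sigma$ in $(z,v)$ to $|j|,|\xi|\le T^{1/2}$. Then multiply by a fixed Gevrey cutoff, supported in $\cO$ and equal to $1$ on $\supp\phi$. The result is $\sigma_T$. It is a trigonometric polynomial in $z$ of mean zero, and $\|\sigma_T-\sigma\|_{C^N}\le C_NT^{-N}$ for every $N$. This gives the properties stated after Definition \ref{move}. Moreover, the Fourier transform of $\sigma_T$ in $v$ is $O(\jp j^{-2}e^{-c|\xi|^\gamma})$ for $|\xi|\ge2T^{1/2}$, so that
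\begin{equation}\label{seedtail}
\Big|\int\sigma_T\big(\ell\cdot(x-(t-T)v),v\big)\,dv\Big|\le Ce^{-ct^\gamma}\qquad\text{for }t\ge2T .
\end{equation}

\subsection{The field generated by the seed}

\begin{lem}\label{pulse}
For large $T$ there is a potential $U^p$, depending only on $(t,\ell\cdot x)$ and vanishing for $t>2T$, such that $U^p$ and $f[U^p,\mu+T^{-1}\sigma_T(\theta,v)]$ solve \eqref{VP} on $[0,2T]$, and
\begin{equation}\label{Up}
\|U^p(t)-T^{-1}U_1(t-T)\|_{W^{2,\infty}}\le CT^{-2}\jp{t-T}^{-4}\qquad\text{for all }t\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Put $s=t-T$ and $L=\beta-|\ell|^2\partial_z^2$. Taking marginals, it suffices to solve on $[-T,T]$ the one-dimensional problem
\begin{gather*}
(\partial_s+u\partial_z+E\partial_u)f=0,\qquad E=-|\ell|^2\partial_zU,\qquad LU+h(U)=\int f\,du-1,\\
f(T,z,u)=\bar\mu(u)+T^{-1}\bar\sigma_T(z-Tu,u).
\end{gather*}
By \eqref{ell} with $q=1$, the field is bounded a priori. Hence the density is bounded and the field is Lipschitz on $[-T,T]$, and Picard iteration gives a solution there. We estimate it in the norm $\|f\|=\|\jp u^{M'}f\|_{L^2}$, where $M'=M-\frac{d-1}2>\frac12$. By (H2) and the Cauchy--Schwarz inequality, all derivatives of $\bar\mu$ have finite norm.

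\textbf{Step 1: an approximate solution.} Let $N=13$, $f^a=\bar\mu+\sum_{j=1}^NT^{-j}f_j$ and $U^a=\sum_{j=1}^NT^{-j}U_j$, where, for $s\in\br$,
\[
(\partial_s+u\partial_z)f_j+E_j\bar\mu'=-\sum_{0<i<j}E_i\partial_uf_{j-i},\qquad LU_j=\int f_j\,du+P_j .
\]
Here $P_j$ is the polynomial in $U_1,\dots,U_{j-1}$ given by Taylor's formula for $-h$. As $s\to+\infty$, the profile of $f_j$ tends to $\bar\sigma$ if $j=1$, and to $0$ otherwise.

We claim that the $z$-derivatives of $U_j$ decay faster than any power of $s$, and that all $(z,u)$-derivatives of the profile of $f_j$ are bounded in $\|\cdot\|$, uniformly in $s$. Assume this for the lower indices, and solve the $j$-th transport equation without the term $E_j\bar\mu'$. The resulting profile has the stated bounds and zero mass, so its density $\rho_j^\flat$ has the stated decay. It remains to solve $(I+\Lambda)U_j=L^{-1}(\rho_j^\flat+P_j)$. Since $|\ell|\ge k_0$, the Neumann series converges by \eqref{k0}. It preserves rapid decay because $\kappa^*$ has finite moments. This proves the claim. For $j=1$ we recover the function $U_1$ defined above.

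Consequently $(f^a,U^a)$ solves the elliptic equation up to $O(T^{-N})$, and the Vlasov equation up to a remainder $R$. By Sobolev embedding, for $|s|\le T$,
\[
|\partial_uf^a|+T^{N+1}|R|+T^N|f(T)-f^a(T)|\le\fm(u),\qquad\|\fm^*\|\le C .
\]
Also $|f^a-\bar\mu|\le C/T$.

\textbf{Step 2: the error on one interval.} Let $\tilde f=f-f^a$, $V=U-U^a$ and $\tilde E=E-E^a$. Then $\|V\|_{H^2}\le C(\|\tilde f\|+T^{-N})$, and
\begin{equation}\label{err}
(\partial_s+u\partial_z+E\partial_u)\tilde f=-\tilde E\,\partial_uf^a-R .
\end{equation}
Suppose that $\|\tilde f\|\le T^{-4}$ on $[s_*,T]$. Cut this interval at $\pm T^{1/4}$, and let $J=[s_1,s_2]$ be one of the resulting pieces, of which there are at most three. Set
\[
\iota=T^{-N}+\int_J\big(\|E\|_{L^\infty}+\|E^a\|_{L^\infty}\big)ds,\qquad\mathfrak d=T^{-N}+\|\tilde f(s_2)\|,\qquad\mathfrak e=\|V\|_{L^2(J;H^1)} .
\]
We have $\iota\le C/T$ on the middle piece and $\iota\le CT^{-3}$ on the others. In all cases $|J|^2\iota\le CT^{-1/2}$. From \eqref{err},
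\begin{equation}\label{err2}
\sup_J\|\tilde f\|\le C(\mathfrak d+|J|^{1/2}\mathfrak e).
\end{equation}

Let $f^0=\bar\mu(u)+G(z-su,u)$ be the free solution equal to $f^a$ at time $s_2$. Then $|G|\le C/T$, and $|f^a-f^0|\le C\iota\,\fm$ on $J$. We rewrite \eqref{err} as
\[
(\partial_s+u\partial_z)\tilde f=-\partial_u\big[\tilde E\bar\mu+\tilde E\,G(z-su,u)+\Theta\big]-R,\qquad\Theta=E\tilde f+\tilde E(f^a-f^0).
\]
In Duhamel's formula from $s_2$, a source $-\partial_u\Psi$ contributes to the density at time $s$ the term
\[
-\partial_z\int_s^{s_2}(s'-s)\int\Psi(s',z+(s'-s)u,u)\,du\,ds' .
\]
By \eqref{err2}, $\int_J\|\Theta\|\,ds\le C\iota(\mathfrak d+|J|^{1/2}\mathfrak e)$. Moreover $|h(U)-h(U^a)|\le C|V|/T$. Therefore, on $J$,
\begin{equation}\label{volt}
L(I+\Lambda)(\mathbf 1_JV)=\rho_G+r,\qquad\|r\|_{L^2(J;H^{-1})}\le CT^{1/2}\mathfrak d+CT^{-1/2}\mathfrak e,
\end{equation}
where $\rho_G$ is the contribution of $\tilde EG$.

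We estimate $\rho_G$ with the weight $e^{\alpha s}$, $\alpha>0$. For $\phi(s,z)$ of mean zero in $z$, Plancherel's theorem gives
\begin{equation}\label{planch}
\iint\Big|\int\phi(s,z+su)\,ds\Big|^2dz\,du=\sum_{j\ne0}\frac{2\pi}{|j|}\int|\phi_j(s)|^2ds\le2\pi\|\phi\|_{L^2_{s,z}}^2 .
\end{equation}
Let $\psi(s,z)$ be a test function, $\phi^1=\mathbf 1_Je^{\alpha s}\tilde E$ and $\phi^2=\mathbf 1_J\partial_z\psi$. Writing $s'-s=\int_s^{s'}dt$, we see that $\int_J\int e^{\alpha s}\rho_G\psi\,dz\,ds$ equals
\[
\int_\br dt\iint G(z,u)\Big(\int_t^\infty e^{-\alpha(s'-t)}\phi^1(s',z+s'u)\,ds'\Big)\Big(\int_{-\infty}^te^{-\alpha(t-s)}\phi^2(s,z+su)\,ds\Big)dz\,du .
\]
By \eqref{planch} and the Cauchy--Schwarz inequality, this is at most $\pi\alpha^{-1}\|G\|_{L^\infty}\|\phi^1\|_{L^2}\|\phi^2\|_{L^2}$. Thus
\[
\|e^{\alpha s}L^{-1}\rho_G\|_{L^2(J;H^1)}\le\frac C{\alpha T}\|e^{\alpha s}V\|_{L^2(J;H^1)} .
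\]
Choose $\alpha=4C/T$, so that the weight is bounded above and below on $[-T,T]$. The operator $\Lambda$ has norm at most $\frac18$ in the weighted space, since the weight increases. So \eqref{volt} gives $\mathfrak e\le CT^{1/2}\mathfrak d$ for large $T$, and \eqref{err2} gives $\sup_J\|\tilde f\|\le CT\mathfrak d$.

\textbf{Step 3: conclusion.} Applying Step 2 at most three times, we get $\|\tilde f\|\le CT^{3-N}=CT^{-10}$ on $[s_*,T]$. By continuity this bound holds on $[-T,T]$. Then $|\tilde E|\le CT^{-10}$, and integrating \eqref{err} along characteristics gives $|\tilde f|\le CT^{-9}\fm^*$. Hence $\|V\|_{W^{2,\infty}}\le CT^{-9}$. Together with Step 1, this proves \eqref{Up}.
\end{proof}

\subsection{Adding the pulse to a solution}

\begin{proof}[Proof of Proposition \ref{glue}]
\textbf{Step 1: trajectories.} Consider any family of admissible potentials $U+U^p+V_T$ such that $\|\nabla V_T(t)\|_{L^\infty}\le o(1)e^{-ct^\gamma}$. Let $\Phi^T$ be the flow and $g_T(t)=F_T\circ\Phi^T_t$. We show that (ii) and (iii) hold for this family.

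Take a particle with profile coordinates $(y,v)$ at a time $t\ge T/2$, and let $\theta=\ell\cdot(y+Tv)$. By \eqref{Up}, its position at a later time $T+s$ is $y+(T+s)v+O(\jp s/T)$. The field acting on it at that time is therefore
\[
-T^{-1}\ell\,\partial_zU_1(s,\theta+s\,\ell\cdot v)+O(T^{-2}\jp s^{-4}).
\]
Integrating \eqref{char}, we find that $(y',v')=\Phi^T_t(y,v)$ satisfies
\[
y'=y+\ell\int_{t-T}^\infty\partial_zU_1(s,\theta+s\,\ell\cdot v)\,ds+O(T^{-1}),\qquad v'=v+O(T^{-1}),
\]
and $\ell\cdot(y'+Tv')=\theta+O(T^{-1})$. By the equality in \eqref{planch}, the $L^2$ norm of this integral in the variables $(\theta,\ell\cdot v)$ is at most that of the integral over $\br$. By \eqref{kick}, the latter norm is $\|a\|_{L^2}\|b\|_{L^2}$. This proves (iii).

For $t=T/2$, the same formulas and \eqref{kick} give
\[
g_T(T/2)=\mu+H\big(y+\ell\,a(\ell\cdot v)b(\theta),\theta,v\big)+O(T^{-1})\qquad\text{in }L^2 .
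\]
By the Riemann--Lebesgue lemma and \eqref{match}, $g_T(T/2)\rightharpoonup F$.

For the potential $U$, the vector field \eqref{char} has a Lipschitz constant that is integrable in time. In particular its maps $\Phi_t$ are homeomorphisms. Since $\int_0^{T/2}\jp t\|\nabla(U^p+V_T)\|_{L^\infty}dt\to0$, Gronwall's lemma shows that $\Phi^T_{T/2,t}-\Phi_t^{-1}\to0$, uniformly in $(y,v)$ and $t\le T/2$. For $\psi\in C_c$, the family $\{\psi\circ\Phi_t^{-1}\}_{t\ge0}$ is relatively compact in $L^2$. Hence, uniformly for $t\le T/2$,
\[
(g_T(t),\psi)=\big(g_T(T/2),\psi\circ\Phi^T_{T/2,t}\big)=(F,\psi\circ\Phi_t^{-1})+o(1)=(g(t),\psi)+o(1).
\]
This proves (ii), by density.

\textbf{Step 2: absence of echoes.} Let $f^p=f[U^p,F_T]$. The flow of $U^p$ has the form $(y,v)\mapsto(y+\alpha_1\ell,v+\alpha_2\ell)$, where $\alpha_1$ and $\alpha_2$ depend only on $(t,\ell\cdot y,\ell\cdot v)$. Let $\perp$ denote the component orthogonal to $\ell$. For fixed $t$, $x$ and $\ell\cdot v$, the contribution to $f^p(t,x,v)$ of the term $(n,j)$ of $H$ is a constant of modulus one times
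\[
H_{n,j}(v+\alpha_2\ell)\,e^{-it\,n^\perp\cdot v^\perp},
\]
with $\alpha_2$ independent of $v^\perp$. Since $n^\perp\ne0$, integration in $v^\perp$ shows that its density is $O(e^{-ct^\gamma})$. One integration by parts in $v^\perp$ shows that its pairing with $\psi$ is $O(\jp t^{-1}\|\psi\|_{W^{1,\infty}})$.

The rest of $f^p$ is the function of Lemma \ref{pulse}. For $t\le2T$ it equals $\mu+O(1/T)$ in $L^1$. For $t\ge2T$ it is $\mu$ plus the freely transported seed, and we can again integrate by parts. Thus $f^p$ satisfies \eqref{A2} uniformly in $T$. By Lemma \ref{pulse} and \eqref{seedtail}, its defect is $O(e^{-ct^\gamma})$.

\textbf{Step 3: correction.} Let $U^a=U+U^p$ and $f^a=f[U^a,F_T]$. Then \eqref{A1} holds uniformly in $T$. We compare $f^a$ with $f^p$ by Lemma \ref{Zlem}, with reference potential $U^p$ and perturbation $U$. By Step 2, $f^a$ satisfies \eqref{A2} and $\|\cD(t)\|_{H^{-1}}\le Ce^{-ct^\gamma}$, uniformly in $T$.

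On the other hand,
\[
\cD=(\beta-\Delta)U^p+h(U+U^p)-h(U)-(\rho^a-\rho),
\]
where $\rho$ is the density of $f$. By Step 1 with $V_T=0$ and by \eqref{major}, each Fourier coefficient of $\rho^a-\rho$ tends to zero, locally uniformly in $t$. The densities are bounded, so $\|\cD(t)\|_{H^{-1}}\to0$ locally uniformly. With $\lambda=c/4$ we conclude that
\[
\sup_{t\ge0}e^{2\lambda t^\gamma}\|\cD(t)\|_{H^{-1}}\to0 .
\]
Proposition \ref{correct} gives an exact solution with state $F_T$ and potential $U_T=U+U^p+V_T$, where $\|V_T(t)\|_{W^{1,\infty}}\le o(1)e^{-ct^\gamma}$. Step 1 gives (ii) and (iii). By \eqref{Up}, $\cN[U^p]\le C/\omega(T/2)+CT^{-3}$, which gives (i).

\textbf{Step 4: regularity.} In this step $T$ is fixed, and constants may depend on it. We have $|\Phi^T_t-\mathrm{id}|\le Ce^{-ct^\gamma}$. The function $|\nabla F_T|^*$ is integrable, and the free evolution of $F_T$ has density $1+O(e^{-ct^\gamma})$. Hence $\|\rho_T(t)-1\|_{L^\infty}\le Ce^{-ct^\gamma}$.

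By \eqref{ell}, the log-Lipschitz norm of the vector field \eqref{char} is then integrable in time. So the maps $\Phi_t^T$, and with them the densities $\rho_T(t)$, are H\"older continuous uniformly in $t$. Interpolation and Schauder estimates give $\|U_T(t)\|_{C^2}\le Ce^{-ct^\gamma}$ with a smaller $c$.
\end{proof}

\section{Construction of solutions: proof of Theorem \ref{main}}\label{sec4}

A \emph{chain} is a finite sequence of moves, each starting from the outcome of the previous one. These outcomes are the \emph{states} of the chain. In the constructions below, the time $T$ of a move is only required to be large, given the move and all the earlier choices. We are therefore free to impose further lower bounds on it. In particular, each seed can be made as small as we wish in $[\cdot]$.

Given $\ell$, $a$ and $b$, set
\[
\chi_k(v)=\int_\bt e^{i(k\cdot\ell)a(\ell\cdot v)b(\theta)}d\theta .
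\]
If no frequency of $F$ is parallel to $\ell$ and the $\chi_k$ do not vanish, then $H=\sum_{k\ne0}\chi_k^{-1}F_ke^{ik\cdot y}$ defines a move from $F$, which we call \emph{diagonal}. It divides each $F_k$ by $\chi_k$ and adds a seed.

\subsection{Translations and removal of convolutions}

For $\varphi\in C^\infty(\br^d)$, let $F^\varphi(y,v)=F(y+\nabla\varphi(v),v)$. This operation is an isometry for $[\cdot]$ and for $\|\cdot\|_M$.

\begin{lem}\label{shift}
Let $F\in\cG(\cO)$, $\varphi\in C^\infty(\br^d)$ and $\eta>0$. There is a chain of moves of size at most $\eta$ from $F$ to some $F'$ with $[F'-F^\varphi]\le\eta$. All its states $F''$ satisfy $\|F''-F\|_M\le\|F^\varphi-F\|_M+\eta$.
\end{lem}

\begin{proof}
We first construct a chain whose states stay within $\eta$, in $[\cdot]$, of the path $\{F^{\tau\varphi}\}_{0\le\tau\le1}$. By approximation in $C^1(\overline\cO)$, we may assume that $\varphi$ is a polynomial. Powers of linear forms span the polynomials, so $\varphi(v)=\sum_{i=1}^Ip_i(e_i\cdot v)$ with unit vectors $e_i$ and polynomials $p_i$.

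Let $N$ be large. Choose $b$ of mean zero, equal to $-1$ outside an arc of measure $N^{-3/2}$, with $\|b\|_{L^2}\le CN^{3/4}$. We run $N$ times through $i=1,\dots,I$. At each step we choose $\ell$, with $|\ell|\ge k_0$, that is not parallel to any current frequency and satisfies $|\ell/|\ell|-e_i|\le1/N$. This is possible because $d\ge2$. We perform the diagonal move with
\[
a(u)=\frac{\zeta(u)}{N|\ell|}\,p_i'\Big(\frac u{|\ell|}\Big),
\]
where $0\le\zeta\le1$ is a Gevrey cutoff, with support as in Definition \ref{move}, such that $\zeta(\ell\cdot v)=1$ on the support of $F-\mu$.

This move has size $O(N^{-1/4})$, and for all $k$ and $v$
\[
\big|\chi_k(v)-e^{-i(k\cdot\ell)a(\ell\cdot v)}\big|\le2N^{-3/2}.
\]
Thus all partial products of the factors $\chi_k^{-1}$ are bounded by $2$, and the total contribution of the seeds is as small as we wish. On the support of $F-\mu$ we have $\ell\,a(\ell\cdot v)=N^{-1}e_ip_i'(e_i\cdot v)+O(N^{-2})$. During the $j$-th run, each of the finitely many coefficients $F_k$ has therefore been multiplied by $e^{i(j/N)k\cdot\nabla\varphi}+O(N^{-1/2})$. For large $N$ this is the desired chain.

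Now let $\zeta_0$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For small $r>0$, set $\varphi_j(v)=\varphi(v)\zeta_0(v_1/r-j)$. On $\cO$, these functions pass from $0$ to $\varphi$ in finitely many steps. Apply the first part successively to the differences $\varphi_j-\varphi_{j-1}$, with errors of small total sum. The states stay close to a path each point of which coincides with $F^\varphi$ on one side of a slab of width $2r$, and with $F$ on the other. The slab contributes $O(r^{1/2})$ to $\|\cdot\|_M$, which proves the lemma.
\end{proof}

A \emph{kernel} is a continuous function $q\ge0$ on $\bt^d\times\overline\cO$ with $\int q(z,v)\,dz=1$ for every $v$. For $G\in\cC(\cO)$ we define $q\star G\in\cC(\cO)$ by
\[
(q\star G)_k(v)=G_k(v)\int_{\bt^d}e^{ik\cdot z}q(z,v)\,dz,\qquad k\ne0 .
\]

\begin{lem}\label{unmix}
Let $G\in\cC(\cO)$, let $q$ be a kernel, and let $F\in\cG(\cO)$ satisfy $[F-q\star G]<\delta\le1$. There is a chain of moves of size at most $\delta$ from $F$ to some $F'$ with $[F'-G]\le\delta$. All its states $F''$ satisfy
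\[
\|F''-G\|_M\le3\big(\|G\|_M\|G-q\star G\|_M\big)^{1/2}+C_\cO\delta .
\]
\end{lem}

\begin{proof}
Let $\eta>0$. For large $N$, the vector $\ell=(1,N,\dots,N^{d-1})$ has $|\ell|\ge k_0$ and is not parallel to any frequency of $F$ or $G$, and the line $\br\ell$ is $\eta$-dense in $\bt^d$. Partition $\bt^d$ into cells $B_i$ of diameter at most $\eta$, and choose $s_i\in\br$ with $s_i\ell$ within $\eta$ of $B_i$.

For $v\in\overline\cO$, consider the step function on $\bt$ that takes the values $s_i$ on consecutive arcs of measures $\int_{B_i}q(z,v)\,dz$. It depends continuously on $v$ in $L^1(\bt)$. We approximate it in $L^1(\bt)$, uniformly in $v$, by a smooth function of $(v,r)\in\br^d\times\bt$. We then subtract its mean in $r$ times a bump of unit mass supported in an arc of measure $\eta$. The result has the form $\partial_r\varphi$ with $\varphi\in C^\infty(\br^d\times\bt)$. In this way
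\[
G^\sharp(y,v):=\int_\bt G\big(y+\ell\,\partial_r\varphi(v,r),v\big)\,dr
\]
can be made arbitrarily close to $q\star G$ in $[\cdot]$. In particular, we may assume that $[F-G^\sharp]<\delta$.

Approximate $G(y+\ell\partial_r\varphi,v)-G^\sharp$ uniformly by a real finite sum $\sum_k\sum_{j\ne0}\Gamma_{k,j}(v)e^{ik\cdot y+ijr}$, where $k$ ranges over the frequencies of $G$ and the $\Gamma_{k,j}$ are Gevrey with compact support in $\cO$. We perform the move with $a=b=0$ and
\[
H=F-\mu+\sum_k\sum_{j\ne0}\Gamma_{k,j}(v)e^{i(k-j\ell)\cdot y+ij\theta}.
\]
Its outcome is $F_T=F+\sum\Gamma_{k,j}e^{ik\cdot y+ijT\ell\cdot v}$. Set $\varphi_T(v)=T^{-1}\varphi(v,T\ell\cdot v)$, so that $\nabla\varphi_T=\ell\,\partial_r\varphi(v,T\ell\cdot v)+O(1/T)$. If the approximation is accurate and $T$ is large, then $[F_T-G^{\varphi_T}]<\delta$.

As $T\to\infty$, $G^{\varphi_T}$ converges weakly to $G^\sharp$, and it has the same norm as $G$. Hence
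\[
\limsup_{T\to\infty}\|G^{\varphi_T}-G\|_M^2\le2\|G\|_M\|G-G^\sharp\|_M .
\]
Fix a large $T$, and apply Lemma \ref{shift} to $F_T$ and $-\varphi_T$, with a sufficiently small error. The chain ends within $\delta$ of $G$ in $[\cdot]$, and its states are within $2\|G^{\varphi_T}-G\|_M+C_\cO\delta$ of $G$ in $\|\cdot\|_M$.
\end{proof}

\subsection{Absorption of the errors}

Lemma \ref{unmix} does not reduce the error $\delta$, which contains the seeds. We remove this error by transferring it to frequencies at which $G$ does not vanish. There it amounts to a change of the kernel.

\begin{lem}\label{absorb}
Let $G\in\cC(\cO)$ and let $q$ be a strictly positive kernel. Let $\Sigma\subset\cO$ be a compact set at each point of which some $G_m$, $m\ne0$, is nonzero. There are $C,\delta_0>0$ with the following property. Suppose that $F\in\cG(\cO)$, that $F-q\star G$ is supported in $\bt^d\times\Sigma$, and that $[F-q\star G]\le\delta\le\delta_0$. Then for every $\eta\in(0,\delta)$ there are a kernel $q'$ and a chain from $F$ to some $F'$ such that
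\[
|q'-q|\le C\delta,\qquad[F'-q'\star G]\le\eta .
\]
The moves have size at most $C\delta^{1/2}$, and the states $F''$ satisfy $\|F''-q\star G\|_M\le C\delta$.
\end{lem}

\begin{proof}
\textbf{Step 1: changing the frequency of one term.} Fix a nonzero odd function $b_0\in C_c^\infty(-1,1)$ with $|b_0|\le1$. For small $\epsilon>0$, let $b(\theta)=b_0(\theta/\epsilon)$ on $[-\pi,\pi]$. The number $\chi'=\int_\bt(e^{ib(\theta)}-1)e^{i\theta}d\theta$ satisfies
\[
\Re\chi'=\frac\epsilon{2\pi}\int(\cos b_0-1)\,ds+O(\epsilon^2),\qquad\text{so that}\qquad|\chi'|\ge c\epsilon .
\]
For any $a$, we also have $|\chi_k-1|\le\epsilon$ for all $k$.

Write a given state as $F^\flat+2\Re(\phi(v)e^{in\cdot y})$, with $n\ne0$ and $\phi$ Gevrey and compactly supported in $\cO$. Let $\ell$ be parallel neither to $n$ nor to any frequency of $F^\flat$, with $|\ell|\ge k_0$ and $|n\cdot\ell|\ge|\ell|/2$. Choose $a$ with $|a|\le|n\cdot\ell|^{-1}$ and $a(\ell\cdot v)=(n\cdot\ell)^{-1}$ on $\supp\phi$. Then
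\[
H=\sum_{k\ne0}\chi_k^{-1}F^\flat_ke^{ik\cdot y}+2\Re\big(\chi'^{-1}\phi\,e^{in\cdot y+i\theta}\big)
\]
satisfies \eqref{match}. This move has size at most $C\epsilon^{1/2}$. It replaces $\phi e^{in\cdot y}$ by $\chi'^{-1}e^{iT\ell\cdot v}\phi\,e^{i(n+\ell)\cdot y}$, multiplies the coefficients of $F^\flat$ by $1+O(\epsilon)$, and adds a seed.

Given $m\in\bz^d_*$ with $m\ne n$, we use this move twice: first with a vector $\ell_1$, then with $\ell_2=m-n-\ell_1$. Before the second move, the frequencies are the original ones, $\pm(n+\ell_1)$, and multiples of $\ell_1$. So all the non-parallelism conditions hold if $\ell_1$ avoids finitely many affine lines. As $d\ge2$, there are arbitrarily large such $\ell_1$ with $|n\cdot\ell_1|\ge|\ell_1|/2$. For large $\ell_1$ we also have $|(n+\ell_1)\cdot\ell_2|\ge|\ell_2|/2$. The two moves turn $\phi e^{in\cdot y}$ into $\phi'e^{im\cdot y}$, where $|\phi'|\le C\epsilon^{-2}|\phi|$ pointwise.

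\textbf{Step 2: transferring the whole error.} Fix a compact neighbourhood $\Sigma'\subset\cO$ of $\Sigma$ and finitely many Gevrey functions $0\le\psi_m\le1$, with $\psi_m$ compactly supported in $\{G_m\ne0\}$, whose sum is $1$ on $\Sigma'$. These depend only on $G$ and $\Sigma$. By mollification,
\[
F=q\star G+J+J',\qquad[J]\le\delta,\qquad[J']\le\eta/4,
\]
where $J$ is real, has finitely many frequencies, and has Gevrey coefficients supported in $\Sigma'$. Write $J=\sum2\Re(\psi_mJ_ne^{in\cdot y})$, where $n$ runs over one frequency in each pair $\pm n$ and zero terms are omitted. Set $\epsilon_{n,m}=\|\psi_mJ_n\|_{L^\infty}^{1/3}$, so that $\sum\epsilon_{n,m}\le C\delta$.

We transfer the terms one after another from $n$ to $m$, by Step 1 with $\epsilon=\epsilon_{n,m}$. Nothing is done if $n=m$. All partial products of the factors $\chi_k^{-1}$ are $1+O(\delta)$. Hence the term $(n,m)$ always has amplitude at most $C\epsilon_{n,m}^{-2}\epsilon_{n,m}^3=C\epsilon_{n,m}$, and it remains supported in $\supp\psi_m$. This gives the bounds on the sizes and on the states. At the end, the coefficient of this term is $G_m$ times a continuous function of size $O(\epsilon_{n,m})$.

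The contributions of $J'$ and of the seeds are together at most $\eta$ in $[\cdot]$. Apart from them, the final coefficients are
\[
(q\star G)_k+\alpha_kG_k,\qquad\alpha_k\in C(\overline\cO),\quad|\alpha_k|\le C\delta,\quad\alpha_{-k}=\overline{\alpha_k},
\]
where $k$ ranges over the frequencies of $G$. We set $q'(z,v)=q(z,v)+\sum_k\alpha_k(v)e^{-ik\cdot z}$. This is a kernel if $\delta_0$ is small, because $q$ is strictly positive.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: the targets.} Let $\Omega$ be the set of points of the open set in (H1) at which some $(f_\infty)_k$, $k\ne0$, is nonzero. It is open, and $f_\infty=\mu$ almost everywhere outside $\bt^d\times\Omega$. If $\Omega$ is empty, we take $f=\mu$.

Otherwise, exhaust $\Omega$ by bounded open sets $\emptyset=\cO_1\Subset\cO_2\Subset\cdots$. Choose $\zeta_n\in C_c(\cO_{n+1})$ with $0\le\zeta_n\le1$, $\zeta_n=1$ on $\overline{\cO_n}$, and $\zeta_1=0$. Let $P_n$ be even, strictly positive trigonometric polynomials of mean one, whose Fourier coefficients $(P_n)_k$ tend to $1$ for each $k$. Convex combinations of Fej\'er kernels with the constant $1$ have these properties. After passing to a subsequence of $(P_n)$, we may assume that:
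\begin{itemize}
\item at each point of $\overline{\cO_n}$, some $(P_n)_k(f_\infty)_k$ with $k\ne0$ is nonzero;
\item the trigonometric polynomial $Q_n$ with coefficients $(P_n)_k/(P_{n+1})_k$, taken to be zero where $(P_n)_k=0$, is strictly positive.
\end{itemize}
The first property follows from compactness. The second holds because $Q_n\to P_n$ as $P_{n+1}$ moves along the original sequence. Set
\[
G^n=\mu+\zeta_n\,P_n*_y(f_\infty-\mu)\in\cC(\cO_{n+1}),\qquad q_n(z,v)=1-\zeta_n(v)+\zeta_n(v)Q_n(z)>0 .
\]
Then $G^1=\mu$, $G^n=q_n\star G^{n+1}$, and $\|G^n-f_\infty\|_M\to0$.

\textbf{Step 2: the moves.} Let $\delta_n$ decrease to zero. Starting from $F^1=\mu$, we construct $F^n\in\cG(\cO_{n+1})$ with $[F^n-G^n]\le\delta_n$. Given $F^n$, apply Lemma \ref{absorb} with
\[
\cO=\cO_{n+2},\qquad G=G^{n+1},\qquad q=q_n,\qquad\Sigma=\overline{\cO_{n+1}},\qquad\delta=\delta_n,\qquad\eta=\delta_{n+1}/2 .
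\]
Then apply Lemma \ref{unmix}, with the resulting kernel $q'$ and $\delta=\delta_{n+1}$, to reach $F^{n+1}$.

The moves of this stage have size at most $C_n\delta_n^{1/2}$. In $\|\cdot\|_M$, its states are within $C\|G^{n+1}-G^n\|_M^{1/2}+C_n\delta_n^{1/2}$ of $G^{n+1}$. The constant $C_n$ and the threshold $\delta_0$ of Lemma \ref{absorb} depend only on the objects of Step 1. We can therefore fix the sequence $\delta_n$ in advance, so that the lemmas apply and $C_n\delta_n^{1/2}\to0$.

Concatenating the stages, we obtain an infinite sequence of moves starting from $F^{(0)}=\mu$. Their sizes $\varsigma_i$ and outcomes $F^{(i)}$ satisfy
\begin{equation}\label{seq}
\varsigma_i\to0,\qquad\|F^{(i)}-f_\infty\|_M\to0 .
\end{equation}

\textbf{Step 3: the solutions.} We start from the regular solution $(\mu,0)$ and apply Proposition \ref{glue} at each move. This gives regular solutions with states $F^{(i)}$, potentials $U^{(i)}$, profiles $g^{(i)}$ and flows $\Phi^{(i)}$. As the moves are made, we take their times $T_i\ge T_{i-1}+1$ so large that
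\begin{gather}
\cN[U^{(i)}-U^{(i-1)}]+\sup_{t\le T_i/2}\big|(g^{(i)}(t)-g^{(i-1)}(t),f_\infty)\big|\le2^{-i}\varepsilon,\label{c1}\\
\sup_{t\ge T_i/2}\int_{\bt^d\times\{|v|\le R\}}|\Phi^{(i)}_t-\mathrm{id}|^2\le(2R)^{d-1}\varsigma_i^2+2^{-i},\qquad R=1,\dots,i.\label{c2}
\end{gather}
The maps $\Phi_t^{(i)}$ preserve measure and change velocities by at most $1$. We have
\[
\|g^{(i)}(t)-f_\infty\|_{L^2}\le\|F^{(i)}-f_\infty\|_{L^2}+\|f_\infty\circ\Phi_t^{(i)}-f_\infty\|_{L^2}.
\]
Approximating $f_\infty$ in $L^2$ by functions in $C_c$, we deduce from \eqref{seq} and \eqref{c2} that
\begin{equation}\label{late}
\sup_{t\ge T_i/2}\|g^{(i)}(t)-f_\infty\|_{L^2}\to0\qquad\text{as }i\to\infty .
\end{equation}

\textbf{Step 4: the limit.} By \eqref{c1}, $U^{(i)}$ converges in the norm $\cN$ to some $U$ with $\cN[U]\le\varepsilon$. The profiles are bounded in $\|\cdot\|_M$ and, by the Vlasov equation, weakly equicontinuous on bounded time intervals. Along a subsequence, $g^{(i)}(t)\rightharpoonup g(t)$ for every $t$. The densities then converge weakly, while the potentials and fields converge uniformly. Hence $g$ is the profile of a weak solution $f$ of \eqref{VP} with potential $U$.

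By \eqref{seq}, $g^{(i)}(t)-f_\infty\circ\Phi_t^{(i)}\to0$ in $L^2$. It follows that
\[
|g(t,y,v)|\le f_\infty^*(v),\qquad\|g(t)\|_{L^2}\le\|f_\infty\|_{L^2},
\]
and that $g\ge0$ if $f_\infty\ge0$. By (H1), $f^*_\infty$ is bounded and integrable, so $f$ and $\rho$ are bounded. In particular $E$ is bounded in $H^1$, and the theory of transport equations with Sobolev coefficients \cite{DL2} gives $f\in C([0,\infty);L^1)$.

For $T_i/2\le t\le T_{i+1}/2$, \eqref{c1} gives $|(g(t)-g^{(i)}(t),f_\infty)|\le2^{-i}\varepsilon$. By \eqref{late}, $(g(t),f_\infty)\to\|f_\infty\|_{L^2}^2$ as $t\to\infty$. Therefore
\[
\|g(t)-f_\infty\|_{L^2}^2\le2\|f_\infty\|_{L^2}^2-2(g(t),f_\infty)\to0 .
\]
The bound $|g|\le f_\infty^*$ extends this convergence to every $L^p$ with $1\le p<\infty$.

Finally, \eqref{c1} gives $(g(0),f_\infty)\le\|\mu\|_{L^2}^2+\varepsilon$, which is less than $\|f_\infty\|_{L^2}^2$ for small $\varepsilon$. Then $g$ is not constant in time, so $0<\cN[U]\le\varepsilon$. Letting $\varepsilon\to0$ produces infinitely many distinct solutions.
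\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $k=(1,0,\dots,0)$, and let $f$ be a solution with the two stated properties. For fixed $t$, consider
\[
s\mapsto\iint f(s,x,v)\,e^{-ik\cdot(x-(s-t)v)}\,dx\,dv .
\]
This function equals $\rho_k(t)$ at $s=t$, and it tends to $\widehat{(f_\infty)_k}(tk)$ as $s\to\infty$. Its derivative is bounded by $C(s-t)\|E(s)\|_{L^\infty}$. The elliptic equation gives $|\rho_k(t)|\le C\|E(t)\|_{L^\infty}$. Hence
\begin{equation}\label{nec}
\int_n^{n+1}\big|\widehat{(f_\infty)_k}(tk)\big|\,dt\le\frac C{\omega(n)}\qquad\text{for all }n\ge1 .
\end{equation}
Choose integers $n_j$ with $\omega(n_j)\ge4^j$ and $n_{j+1}-n_j\ge4^j$. For a small nonzero function $0\le\chi\in C_c^\infty(\br^d)$, set
\[
g_\infty(x,v)=\chi(v)\sum_{j\ge1}2^{-j}\cos(x_1+n_jv_1).
\]
Then $\widehat{(f_\infty)_k}(tk)=\frac12\sum_j2^{-j}\widehat\chi((t-n_j)k)$. For $n=n_j$, the left-hand side of \eqref{nec} is at least $c2^{-j}-C4^{-j}$, while the right-hand side is at most $C4^{-j}$. This is a contradiction for large $j$.
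\end{proof}

\end{document}
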